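\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\qD}{\mathfrak{Diff}_q}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbf{Q}_{(n)}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\title{Vandermonde Products, Whittaker Vectors\\ and a Relation on $q$-Deformed Conformal Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

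\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the relation on $q$-deformed conformal blocks conjectured by Bershtein, Gavrylenko and Marshakov and proved by Bershtein and Gonin. The Whittaker vector in a tensor product of Fock modules is written as one Vandermonde product. Its eigenvalues come from the residue theorem in one variable, and its uniqueness from removing a longest hook. The relation then holds term by term. Separately, we obtain the three Bershtein--Gonin realizations of twisted Fock modules from one conjugation.

\medskip\noindent
\emph{Key words:} $q$-difference operators; Fock module; Whittaker vector; conformal blocks; Nekrasov partition function

\noindent
\emph{Mathematics Subject Classification:} 17B67; 81R10; 05A17
\end{abstract}

\section{Introduction}

{\bf Toroidal algebra.} At $q=t$ the quantum toroidal $\mathfrak{gl}_1$ algebra reduces to the enveloping algebra of a Lie algebra $\qD$. A basis of $\qD$ consists of central elements $c$, $c'$ and elements $E_{a,b}$, $(a,b)\in\Z^2\setminus\{0\}$, with
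\[
[E_{a,b},E_{r,s}]=\big(q^{(as-br)/2}-q^{(br-as)/2}\big)E_{a+r,b+s}+\delta_{a,-r}\delta_{b,-s}(c'a+cb).
\]
Its Fock modules $\F_u$ are spaces of semi-infinite wedges. Bershtein and Gonin \cite{BG} bosonized the ${\rm SL}(2,\Z)$-twists of these modules, developed the theory of the associated $q$-$W$-algebras, and used both to prove a conjecture of \cite{BGM}. Our main purpose is to prove this last theorem directly from the definitions.

\medskip\noindent
{\bf Relation on conformal blocks.} For $\bu=(u_0,\dots,u_{n-1})$ let $W(z|\bu)$ be the Whittaker vector of $\F_{u_0}\otimes\dots\otimes\F_{u_{n-1}}$ (Definition~\ref{def:W}). If $u_i=q^{\alpha_i}$ and $|q|\neq1$, the conformal block is
\begin{equation}\label{eq:Z}
\mathcal Z(\bu;z)=z^{\frac12\sum_i\alpha_i^2}\prod_{i\neq j}\frac1{(qu_i/u_j;q,q)_\infty}\,\big\langle W(1|q/\bu),W(z|\bu)\big\rangle .
\end{equation}
Here $q/\bu=(q/u_0,\dots,q/u_{n-1})$, the bracket is the Shapovalov pairing, and
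\begin{equation}\label{eq:Poch}
(qy;q,q)_\infty=\prod_{r,s\geqslant0}\big(1-q^{\pm(1+r+s)}y\big),\qquad\text{with the sign such that } |q^{\pm1}|<1 .
\end{equation}
These are the conventions of \cite[Section 9]{BG}, up to the immaterial order of tensor factors. Put $\Q=\{l\in\Z^n\mid l_0+\dots+l_{n-1}=0\}$.

\begin{Theorem}[{\cite[Theorem 9.30]{BG}}]\label{th:main}
For all $n\geqslant1$ and $|q|\neq1$,
\[
\sum_{l\in\Q}\mathcal Z\big(q^{l_0},q^{\frac1n+l_1},\dots,q^{\frac{n-1}n+l_{n-1}};z\big)
=z^{\frac12\sum_i\frac{i^2}{n^2}}\,\frac{\big(q^{\frac1n}z^{\frac1n};q^{\frac1n},q^{\frac1n}\big)_\infty}{\prod_{i\neq j}\big(q^{1+\frac{i-j}n};q,q\big)_\infty},
\]
where $i$ and $j$ run over $0,\dots,n-1$.
\end{Theorem}

The right-hand side is the tau function of an algebraic solution of the non-autonomous discrete Toda system \cite{BGM}. We prove the identity for series in $z^{1/n}$; they converge absolutely by Remark~\ref{rem:conv}.

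The proof in \cite{BG} decomposes a Fock module of $\mathfrak{Diff}_{q^{1/n}}$ under a subalgebra isomorphic to $\qD$, and follows the Whittaker vector and the pairing through this decomposition. It rests on the existence and uniqueness of Whittaker vectors \cite[Appendix D]{BG}. Existence is obtained there from the intertwiners of \cite{AFS}. Uniqueness uses the presentation of $q$-$W$-algebras and their Verma modules \cite[Section 7, Appendices A--C]{BG}, the structure results of \cite{N16,N17}, and an irreducibility criterion from \cite{FFJMM}.

\medskip\noindent
{\bf Whittaker vectors.} We need none of these results. Only the classical construction of the Fock module and the boson--fermion correspondence are quoted. The proof has three steps.
\begin{enumerate}\itemsep=0pt
\item An $n$-tuple of diagrams can carry a principal hook of length $b$ in $nb$ ways, and the Whittaker conditions supply more than $nb$ operators that remove such a hook. An ordinary Vandermonde determinant then gives uniqueness.
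\item A vector in the tensor product is a function of particle positions $x_0,x_1,\dots$. Up to normalization and grading, the Whittaker vector is the function $\prod_{j<k}(x_k-x_j)$. Each Whittaker condition says that the residues of a rational differential add up to zero.
\item Consequently each term of $\mathcal Z$ depends only on the \emph{set} of positions. For the parameters of Theorem~\ref{th:main}, the $n$ progressions $u_iq^{\Z}$ merge into the progression $q^{\Z/n}$. So the sum over $\Q$ is the case $n=1$ with $q^{1/n}$ in place of $q$.
\end{enumerate}

\begin{Example}
Let $n=2$. The degree one part of the Whittaker vector is
\[
\frac{z}{q^{1/2}-q^{-1/2}}\left(\frac{u_1}{u_1-u_0}\,|\square\rangle\otimes|\varnothing\rangle+\frac{u_0}{u_0-u_1}\,|\varnothing\rangle\otimes|\square\rangle\right).
\]
The conditions for $E_{0,1}$, $E_{1,1}$, $E_{2,1}$ state that $(u_0^au_1-u_1^au_0)/(u_1-u_0)$ equals $1$, $0$, $-u_0u_1$ for $a=0,1,2$. Step 2 is this partial fraction identity with more variables.
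\end{Example}

Steps 2 and 3 have close predecessors. For general $q,t$, Negu\c{t} \cite{N12} and Tsymbaliuk \cite{Ts} constructed the Whittaker vector from structure sheaves of instanton moduli spaces, using the shuffle algebra and residue computations; see also \cite{BFMZZ}. Products over pairs of particles appear in Nekrasov's formula \cite{Nek}, and the residue trick is familiar from the theory of Macdonald operators \cite[Chapter VI]{M}. Merging $n$ charged partitions into one is the classical core--quotient bijection. It was applied to gauge theory by Nekrasov and Okounkov \cite{NO}. Maeda, Nakatsu, Takasaki and Tamakoshi \cite{MNTT} used it to factorize the five-dimensional ${\rm U}(1)$ sum into ${\rm SU}(n)$ Nekrasov functions with a Chern--Simons term; see also \cite[Section 5.2]{FM}. Step 3 is a version of their argument. Our contribution is the elementary treatment of the Whittaker vector in Steps 1 and 2, which replaces both the geometry and the $W$-algebras.

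\medskip\noindent
{\bf Twisted Fock modules.} The other principal result of \cite{BG} is a set of three realizations of the twisted Fock module \cite[Theorems 4.1, 4.3, 4.4]{BG}; it was extended to $q\neq t$ in \cite{BG2}. Our proof of Theorem~\ref{th:main} does not use these realizations, but we include a short derivation of all three. Here the gain is modest. We apply the Gaussian change of basis of \cite[Section 6]{BG} directly in the Fock space, which removes the need for sublattices and matrix-valued difference operators. We do not reprove the results of \cite{BG} on twisted $W$-algebras.

\medskip\noindent
{\bf Plan of the paper.} Section~\ref{S:Fock} describes Fock modules and their tensor products.

Section~\ref{S:Whit} contains Steps 1 and 2.

Section~\ref{S:blocks} contains the computation of the pairing and the proof of Theorem~\ref{th:main}.

Section~\ref{S:tw} treats twisted Fock modules and depends only on Section~\ref{S:Fock}.

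\section{Fock module}\label{S:Fock}

Throughout, $q\neq0$ is not a root of unity. Fractional powers are defined by fixed logarithms. Sections \ref{SS:wedge} and \ref{SS:free} recall standard facts from \cite{GL} and \cite[Lectures 4, 5]{KR}.

\subsection{Semi-infinite construction}\label{SS:wedge}

Let $\M_u$ be spanned by the wedges $e_{k_0}\wedge e_{k_1}\wedge\cdots$ with $k_j\in\Z$ and $k_j=l+j$ for large $j$. The integer $l$ is the \emph{charge}. Let $\psi_k$ be exterior multiplication by $e_k$, and let $\psi^*_{-k}$ be the contraction which removes $e_k$. Then $\qD$ acts on $\M_u$ by
\begin{equation}\label{eq:action}
E_{a,b}=\sum_{k\in\Z}\big(uq^{k+b/2}\big)^a\,\psi_{k+b}\psi^*_{-k},\qquad c=1,\qquad c'=0 .
\end{equation}
For $b=0$ the tail of the sum is a geometric series, and it is replaced by its rational sum.

The Fock module $\F_u$ is the part of charge $0$. For a partition $\lambda$ put $S(\lambda)=\{k-\lambda_{k+1}\mid k\geqslant0\}$, and let $|\lambda\rangle$ be the wedge of the $e_s$, $s\in S(\lambda)$, in increasing order. These vectors form a basis of $\F_u$, graded by $|\lambda|$. We think of $S(\lambda)$ as the set of sites occupied by particles. Thus $E_{a,b}$ moves one particle by $b$ steps and lowers the degree by $b$.

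\subsection{Free fermions and free bosons}\label{SS:free}

The operators $a_k=E_{0,k}$, $k\neq0$, satisfy $[a_k,a_j]=k\delta_{k+j,0}$, and each charge sector is an irreducible Fock module over them. Let $a_0$ be the charge and $e^Q$ the shift $e_k\mapsto e_{k+1}$. Put
\[
\psi(z)=\sum_k\psi_kz^{-k-1},\qquad\psi^*(z)=\sum_k\psi^*_kz^{-k},\qquad\phi(z)=\sum_{k\neq0}\frac{a_k}kz^{-k}+Q+a_0\log z .
\]
The boson--fermion correspondence states that $\psi(z)=\no{e^{-\phi(z)}}$ and $\psi^*(z)=\no{e^{\phi(z)}}$, where normal ordering puts the $a_k$ with $k\geqslant0$ on the right. Hence for $a\neq0$ the current $E_a(z)=\sum_bE_{a,b}z^{-b}$ acts on $\F_u$ as
\begin{equation}\label{eq:vertex}
E_a(z)=u^aq^{-a/2}z\,\psi\big(q^{-a/2}z\big)\psi^*\big(q^{a/2}z\big)=\frac{u^a}{1-q^a}\,\no{\exp\bigg(\sum_{k\neq0}\frac{q^{-ak/2}-q^{ak/2}}k\,a_kz^{-k}\bigg)} .
\end{equation}
For $a=\pm1$ this is the formula by which $\F_u$ is defined in \cite{BG}.

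\subsection{Tensor products as spaces of functions}

Call $\bu$ \emph{generic} if $u_i/u_j\notin q^{\Z}$ for $i\neq j$. All parameters in Theorem~\ref{th:main} are generic, and we assume genericity from now on. The module $\F_\bu=\F_{u_0}\otimes\dots\otimes\F_{u_{n-1}}$ has a basis $|\bl\rangle$ indexed by tuples of partitions $\bl=(\lambda^{(0)},\dots,\lambda^{(n-1)})$. Define a sequence $v$ by
\[
v_{nk+i}=u_iq^k,\qquad 0\leqslant i<n,\quad k\geqslant0 .
\]
A \emph{configuration} is a sequence $x=(x_0,x_1,\dots)$ with $x_j=q^{-d_j}v_j$, where the $d_j$ are integers and almost all are zero. Put $\deg x=\sum d_j$. Let $|x\rangle\in\F_\bu$ be the tensor whose $i$th factor is
\[
e_{-d_i}\wedge e_{1-d_{n+i}}\wedge e_{2-d_{2n+i}}\wedge\cdots .
\]
In other words, a particle at site $s$ in the $i$th factor is recorded by the number $u_iq^s$. The vacuum is $|v\rangle$, and $|\bl\rangle$ corresponds to $d_{nk+i}=\lambda^{(i)}_{k+1}$.

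Let $T_j$ multiply $x_j$ by $q^{-1}$. For $b>0$, formula \eqref{eq:action} reads
\begin{equation}\label{eq:ket}
E_{a,-b}|x\rangle=\sum_j\big(q^{-b/2}x_j\big)^a\,|T_j^bx\rangle .
\end{equation}
The sum is finite, because $T_j^bx$ has a repeated entry for large $j$.

Let $(\,,)$ be the bilinear form for which the $|\bl\rangle$ are orthonormal. We identify a vector $f$ in the graded completion of $\F_\bu$ with the function $f(x)=(|x\rangle,f)$. In this way we get exactly the functions that are skew-symmetric in $x_j,x_k$ whenever $j\equiv k \bmod n$. By \eqref{eq:action}, $E_{a,b}$ is the transpose of $E_{a,-b}$, so
\begin{equation}\label{eq:fun}
(E_{a,b}f)(x)=\sum_j\big(q^{-b/2}x_j\big)^af\big(T_j^bx\big),\qquad b>0 .
\end{equation}

\section{Whittaker vector}\label{S:Whit}

\begin{Definition}[{\cite[Definition 9.2]{BG}}]\label{def:W}
A Whittaker vector $W=W(z|\bu)$ is a vector in the completion of $\F_\bu$ such that $W(v)=1$ and, for all $b>0$ and $0\leqslant a\leqslant nb$,
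\begin{equation}\label{eq:W}
E_{a,b}W=\varepsilon_{a,b}(\bu)\,z^b\,W,\qquad
\varepsilon_{a,b}(\bu)=\frac{\delta_{a,0}-\delta_{a,nb}\big((-q^{-1/2})^nu_0\cdots u_{n-1}\big)^b}{q^{b/2}-q^{-b/2}} .
\end{equation}
\end{Definition}

For $|q|>1$ consider the absolutely convergent product
\begin{equation}\label{eq:Delta}
\Delta(x)=\prod_{0\leqslant j<k}\frac{x_k-x_j}{v_k-v_j}=\prod_{k}\Big(\frac{x_k}{v_k}\Big)^k\ \prod_{j<k}\frac{1-x_j/x_k}{1-v_j/v_k}.
\end{equation}
Only finitely many $j$ contribute. For each of them the product over $k$ telescopes, since $x_j/x_k=v_j/v_{k+nd_j}$ for large $k$. So for fixed $(d_j)$, $\Delta(x)$ is a rational function of $q$ and $\bu$. Apart from a monomial, its denominator is a product of factors $1-v_j/v_k\neq0$. This defines $\Delta(x)$ for all $q$ and generic $\bu$.

\begin{Theorem}\label{th:W}
For generic $\bu$ there is exactly one Whittaker vector, namely
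\begin{equation}\label{eq:WDelta}
W(x)=\big(q^{-1/2}z\big)^{\deg x}\,\Delta(x).
\end{equation}
\end{Theorem}

The two assertions are proved in the next two subsections.

\subsection{Uniqueness of the Whittaker vector}

If two Whittaker vectors differ, the lowest nonzero homogeneous component of their difference has positive degree. It is killed by all the operators in \eqref{eq:W}, because they lower the degree. So uniqueness follows from the next lemma.

\begin{Lemma}
Let $w\in\F_\bu$ be homogeneous of positive degree. If $E_{a,b}w=0$ for all $b>0$ and $0\leqslant a<nb$, then $w=0$.
\end{Lemma}

\begin{proof}
For $\lambda\neq\varnothing$, the first occupied site is $-\lambda_1$ and the last vacant site is $\ell(\lambda)-1$, where $\ell(\lambda)$ is the number of rows. Their distance $h(\lambda)=\lambda_1+\ell(\lambda)-1$ is the length of the principal hook. Put $h(\varnothing)=0$. If $h(\lambda)<b$, no particle can move forward by $b$ steps, so $E_{a,b}|\lambda\rangle=0$. If $h(\lambda)=b$, only the first particle can, so in $\F_u$
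\[
E_{a,b}|\lambda\rangle=\pm\big(uq^{b/2-\lambda_1}\big)^a\,|\nu\rangle .
\]
Here $\nu$ and the sign do not depend on $a$, and $\lambda$ is recovered from $\nu$ and the number $\lambda_1\in\{1,\dots,b\}$.

Suppose $w=\sum w_\bl|\bl\rangle\neq0$. Let $b>0$ be the largest of the numbers $h(\lambda^{(i)})$ with $w_\bl\neq0$. Choose $\bl$ and $i$ attaining it, and let $\boldsymbol\nu$ be the result of the above move in $\lambda^{(i)}$. By the maximality of $b$, the coefficient of $|\boldsymbol\nu\rangle$ in $E_{a,b}w$ is
\[
\sum_{j=0}^{n-1}\sum_{r=1}^{b}c_{j,r}\big(u_jq^{b/2-r}\big)^a .
\]
Each $c_{j,r}$ is independent of $a$ and is either zero or, up to sign, a single coefficient of $w$. One of them is $\pm w_\bl\neq0$. The $nb$ numbers $u_jq^{b/2-r}$ are distinct, and the sum vanishes for $a=0,\dots,nb-1$. This contradicts the invertibility of the Vandermonde matrix.
\end{proof}

\subsection{Construction of the Whittaker vector}

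\begin{Lemma}
The function \eqref{eq:WDelta} is a Whittaker vector.
\end{Lemma}

\begin{proof}
Each condition to be checked is an identity between rational functions of $q^{1/2}$ and $\bu$, so we may assume $|q|>1$. The function is visibly skew-symmetric and equals $1$ at $v$. It remains to check \eqref{eq:W} at a configuration $x$ with distinct entries.

Choose $M$ divisible by $n$ with $x_k=v_k$ for $k\geqslant M$. For such $k$ we have $q^bx_k=x_{k+nb}$, hence
\[
R(y):=\prod_{k\geqslant0}\frac{x_k-q^{-b}y}{x_k-y}=\frac{\prod_{k<M}\big(1-q^{-b}y/x_k\big)}{\prod_{k<M+nb}(1-y/x_k)} .
\]
Thus $R$ is rational, $R(0)=1$, and $R(y)\sim Cy^{-nb}$ at infinity, where
\[
C=q^{-bM}\prod_{k=M}^{M+nb-1}(-v_k)=\prod_{k=0}^{nb-1}(-v_k)=q^{nb^2/2}\big((-q^{-1/2})^nu_0\cdots u_{n-1}\big)^b .
\]
For $0\leqslant a\leqslant nb$, the form $y^{a-1}R(y)\,dy$ has residue $\delta_{a,0}$ at $0$ and residue $-C\delta_{a,nb}$ at $\infty$. Its other residues are
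\[
\Res_{y=x_j}y^{a-1}R(y)\,dy=-\big(1-q^{-b}\big)x_j^a\prod_{k\neq j}\frac{x_k-q^{-b}x_j}{x_k-x_j}=-\big(1-q^{-b}\big)x_j^a\,\frac{\Delta(T_j^bx)}{\Delta(x)} .
\]
All residues add up to zero. Therefore \eqref{eq:fun} gives
\[
\frac{(E_{a,b}W)(x)}{W(x)}=\big(q^{-1/2}z\big)^b\,q^{-ab/2}\,\frac{\delta_{a,0}-C\delta_{a,nb}}{1-q^{-b}}=\varepsilon_{a,b}(\bu)\,z^b.\qedhere
\]
\end{proof}

\section{Relation on conformal blocks}\label{S:blocks}

In this section $|q|\neq1$. A bar denotes the substitution $q^{1/2}\mapsto q^{-1/2}$, $u_i\mapsto u_i^{-1}$ in a rational function. For an integer combination of monomials different from $1$ we write
\[
\ee\Big(\sum_y m_y\,y\Big)=\prod_y(1-y)^{m_y},\qquad\text{so that}\quad\ee(f+g)=\ee(f)\,\ee(g).
\]

\subsection{Shapovalov form}

The Shapovalov pairing $\F_{q/u}\otimes\F_u\to\mathbb C$ is defined by the value $1$ on the two vacua and by
\begin{equation}\label{eq:Shap}
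\langle f,E_{a,b}\,g\rangle=-\langle E_{-a,-b}\,f,g\rangle .
\end{equation}
The conditions with $a=0$ determine it uniquely, and then \eqref{eq:vertex} gives the remaining ones. Different degrees are orthogonal. The product of these pairings is a pairing $\F_{q/\bu}\otimes\F_\bu\to\mathbb C$, and it also satisfies \eqref{eq:Shap}.

Let $\chi_\bl$ be the sum of the positions of all particles, regarded as a rational function:
\[
\chi_\bl=\sum_{i=0}^{n-1}\ \sum_{s\in S(\lambda^{(i)})}u_iq^s,\qquad\text{in particular}\quad\chi_\varnothing=\frac{u_0+\dots+u_{n-1}}{1-q}.
\]
The next statement is the five-dimensional AGT relation at $q=t$. Its right-hand side is Nekrasov's instanton sum.

\begin{Proposition}\label{prop:AGT}
The function $\chi_\bl\overline{\chi}_\bl-\chi_\varnothing\overline{\chi}_\varnothing$ is a finite integer combination of monomials $q^ru_i/u_j\neq1$, and
\[
\big\langle W(1|q/\bu),W(z|\bu)\big\rangle=\sum_\bl z^{|\bl|}\,\ee\big(\chi_\bl\overline{\chi}_\bl-\chi_\varnothing\overline{\chi}_\varnothing\big).
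\]
\end{Proposition}

\begin{proof}
Let $g(x)$ be the pairing of $W(1|q/\bu)$ with $|x\rangle$. It has the same skew-symmetry as $|x\rangle$, and $g(v)=1$. Apply \eqref{eq:ket} to $E_{-a,-b}$ and use \eqref{eq:Shap}. For $b>0$ and $0\leqslant a\leqslant nb$ we get
\[
\sum_j\big(q^{-b/2}x_j\big)^{-a}g\big(T_j^bx\big)=-\varepsilon_{a,b}(q/\bu)\,g(x)=\overline{\varepsilon_{a,b}(\bu)}\,g(x).
\]
These are the Whittaker conditions at $z=1$ with $q^{1/2}$, $u_i$ and $x_j$ inverted. By Theorem~\ref{th:W}, $g(x)=q^{\frac12\deg x}\,\overline{\Delta(x)}$. So $\bl$ contributes $z^{|\bl|}\Delta(x)\overline{\Delta(x)}$ to the pairing, where $x$ is its configuration.

By \eqref{eq:Delta}, $\Delta(x)$ is a monomial times $\ee(K)$, where $K=\sum_{j<k}(x_j/x_k-v_j/v_k)$. This sum telescopes to a finite combination of monomials of the stated form. Hence $\Delta(x)\overline{\Delta(x)}=\ee(K+\overline K)$. Let $x_k=v_k$ for $k\geqslant M$, and let $\tau$ be the rational function $\sum_{k\geqslant M}v_k$. Then
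\[
K=\sum_{j<k<M}\Big(\frac{x_j}{x_k}-\frac{v_j}{v_k}\Big)+\overline\tau\sum_{j<M}(x_j-v_j),\qquad\chi_\bl=\tau+\sum_{j<M}x_j,\qquad\chi_\varnothing=\tau+\sum_{j<M}v_j .
\]
Multiplying out gives $K+\overline K=\chi_\bl\overline{\chi}_\bl-\chi_\varnothing\overline{\chi}_\varnothing$.
\end{proof}

For $n=1$ the pairing is also given by the usual coherent state computation (cf.\ \cite[Proposition 9.20]{BG}).

\begin{Proposition}\label{prop:U1}
For $n=1$ we have $\langle W(1|q/u),W(z|u)\rangle=(qz;q,q)_\infty$.
\end{Proposition}

\begin{proof}
Put $[k]=q^{k/2}-q^{-k/2}$. The conditions $a_kW=z^kW/[k]$ for $k>0$ force
\[
W(z|u)=\exp\bigg(\sum_{k>0}\frac{z^k}{k[k]}\,a_{-k}\bigg)|\varnothing\rangle .
\]
By \eqref{eq:Shap}, in the pairing with $W(1|q/u)$ each $a_{-k}$ may be replaced by $-1/[k]$. The result is $\exp\big({-}\sum_{k>0}z^k/(k[k]^2)\big)$, which equals $(qz;q,q)_\infty$ by \eqref{eq:Poch}.
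\end{proof}

\subsection{Conformal blocks}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $p=q^{1/n}$ and $\xi_\mu=\sum_{s\in S(\mu)}p^s$. Propositions \ref{prop:AGT} and \ref{prop:U1} for one Fock module, with $p$ in place of $q$, give
\begin{equation}\label{eq:rank1}
\sum_\mu z^{|\mu|/n}\,\ee\big(\xi_\mu\overline\xi_\mu-\xi_\varnothing\overline\xi_\varnothing\big)=\big(pz^{1/n};p,p\big)_\infty .
\end{equation}
For $l\in\Q$ put $\alpha_i=l_i+i/n$, $u_i=q^{\alpha_i}$ and $P_l=\prod_{i\neq j}(qu_i/u_j;q,q)_\infty^{-1}$. By Proposition~\ref{prop:AGT}, the left-hand side of the theorem is
\begin{equation}\label{eq:rankn}
\sum_{l\in\Q}\ \sum_\bl z^{\frac12\sum_i\alpha_i^2+|\bl|}\,P_l\;\ee\big(\chi_\bl\overline{\chi}_\bl-\chi_\varnothing\overline{\chi}_\varnothing\big),
\end{equation}
where $\chi_\bl$ and $\chi_\varnothing$ depend on $l$ through $\bu$. We match \eqref{eq:rankn} with \eqref{eq:rank1} term by term.

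\emph{The indices.} Every set $S\subset\Z$ which differs from $\Z_{\geqslant0}$ in finitely many elements is uniquely of the form $m+S(\lambda)$, and $m=\#(\Z_{\geqslant0}\setminus S)-\#(S\setminus\Z_{\geqslant0})$. This number is additive over residue classes modulo $n$. Therefore
\[
S(\mu)=\bigsqcup_{i=0}^{n-1}\Big(i+n\big(l_i+S(\lambda^{(i)})\big)\Big)
\]
defines a bijection between partitions $\mu$ and pairs $(l,\bl)$ with $l\in\Q$. Under this bijection $\chi_\bl=\xi_\mu$ as rational functions of $p$, and $\mu=\varnothing$ corresponds to $(0,\varnothing)$.

\emph{The powers of $z$.} Write $q=e^h$ and expand at $h=0$. The coefficient of $-h$ in
\[
\sum_{s\in S(\lambda)}q^{\alpha+s}=\frac{e^{h\alpha}}{1-e^h}-h|\lambda|+O(h^2)
\]
is $\frac12\alpha^2-\frac12\alpha+\frac1{12}+|\lambda|$. Likewise the coefficient of $-h$ in $\xi_\mu$ is $\big(\frac1{12}+|\mu|\big)/n$. Since $\chi_\bl=\xi_\mu$ and $\sum\alpha_i$ does not depend on $l$, the number $\frac12\sum\alpha_i^2+|\bl|-|\mu|/n$ is the same for all terms. At $\mu=\varnothing$ it equals $\frac12\sum i^2/n^2$.

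\emph{The coefficients.} Expand rational functions in powers of $p$ if $|p|<1$, and of $p^{-1}$ if $|p|>1$. The expansion of
\[
\chi_\varnothing\overline{\chi}_\varnothing=-\frac q{(1-q)^2}\sum_{i,j}\frac{u_i}{u_j}
\]
has no constant term. By \eqref{eq:Poch}, applying $\ee$ to it gives the convergent product $P_l\,(q;q,q)_\infty^{-n}$. Dividing by the same identity for $l=0$, we obtain $P_l=P_0\,\ee\big(\chi_\varnothing\overline{\chi}_\varnothing-\xi_\varnothing\overline\xi_\varnothing\big)$. Hence
\[
P_l\;\ee\big(\chi_\bl\overline{\chi}_\bl-\chi_\varnothing\overline{\chi}_\varnothing\big)=P_0\;\ee\big(\xi_\mu\overline\xi_\mu-\xi_\varnothing\overline\xi_\varnothing\big).
\]
So \eqref{eq:rankn} is \eqref{eq:rank1} multiplied by $z^{\frac12\sum i^2/n^2}P_0$, as claimed.
\end{proof}

\begin{Remark}\label{rem:conv}
The sums converge absolutely for every $z$. Indeed, for $n=1$ the terms of $K$ which survive cancellation correspond to pairs of an occupied site and a later vacant site, that is, to hooks. So the coefficient of $\mu$ in \eqref{eq:rank1} is $\prod_h(1-p^h)^{-1}(1-p^{-h})^{-1}$, a product over the $|\mu|$ hook lengths. Since $|(1-p^h)(1-p^{-h})|\geqslant(|p|^{h/2}-|p|^{-h/2})^2$, the series \eqref{eq:rank1} is majorized termwise by the same series with $|p|$ and $-|z^{1/n}|$ in place of $p$ and $z^{1/n}$. That series has positive terms and represents an entire function. Finally, \eqref{eq:rankn} is a rearrangement of a multiple of \eqref{eq:rank1}.
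\end{Remark}

\section{Explicit formulas for twisted Fock modules}\label{S:tw}

A matrix $\sigma=\left(\begin{smallmatrix}m'&m\\n'&n\end{smallmatrix}\right)\in{\rm SL}(2,\Z)$ acts on $\qD$ by
\[
\sigma(E_{k,l})=E_{m'k+ml,\,n'k+nl},\qquad\sigma(c)=mc'+nc,\qquad\sigma(c')=m'c'+n'c .
\]
Let $\M_u^\sigma\supset\F_u^\sigma$ be the pullbacks of $\M_u\supset\F_u$ along $\sigma$. On them $c=n$ and $c'=n'$. As in \cite{BG} we take $n>0$ and describe the Chevalley generators, namely the $E_{0,l}$ and the currents $E_k^{tw}(z)=\sum_lE_{k,l}z^{-l}$ for $k=\pm1$.

Let $\psi_{(r)}$, $\psi^*_{(r)}$, $0\leqslant r<n$, be anticommuting copies of the fermions of Section~\ref{SS:free}. Let $\phi_r$ be commuting copies of the boson, with modes $a_r[j]$, and put $\kappa_r=(-1)^{a_0[0]+\dots+a_{r-1}[0]}$. Let $\zeta$ be a primitive $n$th root of unity.

\begin{Theorem}[{\cite[Theorems 4.1, 4.3, 4.4]{BG}}]\label{th:tw}
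\leavevmode
\begin{enumerate}
\item[\rm(i)] $\M_u^\sigma$ is isomorphic to the Fock space of $n$ fermions with $E_{0,l}=\sum_r\sum_{i+j=l}\psi_{(r)}[i]\psi^*_{(r)}[j]$ and
\[
E_k^{tw}(z)=u^{\frac kn}\sum_{r-s\equiv kn'\bmod n}q^{\frac{k(r+s-n)}{2n}}\,z^{\frac{kn'-r+s}n+1}\,\psi_{(r)}\big(q^{-k/2}z\big)\psi^*_{(s)}\big(q^{k/2}z\big).
\]
\item[\rm(ii)] For $n>1$, $\F_u^\sigma$ is isomorphic to the tensor product of the Fock space of $n$ bosons with $\mathbb C[\Q]$. Here $E_{0,l}=\sum_ra_r[l]$, and $E_k^{tw}(z)$ is given by {\rm(i)} with the substitution
\[
\psi_{(r)}(z)\psi^*_{(s)}(w)=\sgn(s-r)\,\no{e^{\phi_s(w)-\phi_r(z)}}\,\kappa_r\kappa_s .
\]
\item[\rm(iii)] $\F_u^\sigma$ is isomorphic to the Fock space of one boson with $E_{0,l}=a_{nl}$ and
\[
E_k^{tw}(z)=\frac{u^{k/n}z^{kn'/n}}{n(1-q^{k/n})}\sum_{r=0}^{n-1}\zeta^{rkn'}\,\no{\exp\bigg(\sum_{j\neq0}\frac{q^{-kj/2n}-q^{kj/2n}}j\,a_j\,\zeta^{-rj}z^{-j/n}\bigg)} .
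\]
\end{enumerate}
\end{Theorem}

\begin{proof}
The right-hand side of \eqref{eq:action} makes sense for rational $a$. Denote it by $\mathsf E_{a,b}$; formula \eqref{eq:vertex} still holds for the currents $\mathsf E_a(z)$. Put $g_j=(u^jq^{j^2/2})^{-m/n}$. Let $G$ multiply the wedge with occupied set $S$ by $\prod_{j\in S,\,j<0}g_j\prod_{j\notin S,\,j\geqslant0}g_j^{-1}$. Conjugation by $G$ multiplies $\psi_{j+b}\psi^*_{-j}$ by $g_{j+b}/g_j=(uq^{j+b/2})^{-mb/n}$, so it sends $\mathsf E_{a,b}$ to $\mathsf E_{a-mb/n,\,b}$. Since $\det\sigma=1$,
\begin{equation}\label{eq:G}
G\,\sigma(E_{k,l})\,G^{-1}=\mathsf E_{k/n,\;n'k+nl}.
\end{equation}
The three statements are three ways of writing \eqref{eq:G}. It shows that $E_{0,l}$ acts as $a_{nl}$ and that
\[
E_k^{tw}(z)=\frac{z^{kn'/n}}n\sum_{r=0}^{n-1}\zeta^{rkn'}\,\mathsf E_{k/n}\big(\zeta^rz^{1/n}\big)
=u^{\frac kn}\sum_{I-J\equiv kn'\bmod n}q^{\frac{k(I+J)}{2n}}\,z^{\frac{kn'-I+J}n}\,\psi_I\psi^*_{-J}.
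\]
Inserting \eqref{eq:vertex} in the first expression gives (iii). In the second, write $I=ni+r$, $J=nj+s$ and rename $\psi_I=\psi_{(r)}[i]$, $\psi^*_{-J}=\psi^*_{(s)}[-j]$. This gives (i).

For (ii), bosonize each fermion: $\psi_{(r)}=\no{e^{-\phi_r}}\,\kappa_r$ and $\psi^*_{(s)}=\no{e^{\phi_s}}\,\kappa_s$. The total charge is zero exactly when the vector of the $n$ charges lies in $\Q$. Every term of (i) has $r\neq s$, because $\gcd(n,n')=1$ and $n>1$. Moving $\kappa_r$ past $e^{\phi_s}$ produces $\sgn(s-r)$.
\end{proof}

\begin{Remark}
For $n=1$ the bosonic realization is (iii). The factor $\sgn(s-r)$ is not displayed in \cite[Theorem 4.3]{BG}, although the substitution prescribed in its proof produces it. It is needed: without it, for $n=2$ and $n'=1$, the commutator $[E_{1,0},E_{-1,0}]$ would act on the vacuum by $-1$ instead of $c'=1$.

On $\F_u$ the operator $G$ is, up to a grading factor, a fractional power of the operator $\nabla$ of \cite{BGHT} in the Schur case. For integer powers, the conjugation formula is one of the shift symmetries of \cite{NT}.
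\end{Remark}

\end{document}
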